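\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathcal{C}}
\newcommand{\f}{\varphi}

\begin{document}

\title{A characterization of cubical manifolds with bounded $g_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Swartz says that, in each dimension, only finitely many PL manifolds have a triangulation with $g_2$ below a given bound. We prove the corresponding theorem for cubical decompositions and the cubical invariant $g_2^c$, whose non-negativity was recently established by Folkerts. More precisely, every closed cubical homology manifold $X$ of dimension at least $3$ is obtained from boundaries of cubes and at most $g_2^c(X)$ further pieces, each of size polynomial in $g_2^c(X)$, by connected sums, handle additions and a third operation, which we call fan expansion. Further, we show that the third operation cannot be omitted.
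\end{abstract}

\noindent{\small {\em MSC 2020:} Primary 05E45; Secondary 52B05, 52B70, 57Q15.}

\section{Introduction}

For a cubical complex $X$ of dimension $d-1\geq3$ with $f_0$ vertices and $f_1$ edges, the second entry of Adin's cubical $g$-vector \cite{Adin} is
$$g(X)=g_2^c(X)=2f_1-(d+1)f_0+2^d .$$
In 1993, Jockusch \cite{Jockusch} conjectured that $g\geq0$ for the boundary of every cubical $d$-polytope. Kalai, Nevo and Novik \cite{KNN} proposed an approach through bipartite rigidity, and Folkerts \cite{Folkerts} has now proved the conjecture. Folkerts also showed that the inequality holds for all closed connected cubical homology manifolds, and that a \emph{polytope} attains equality only if it is a stack of cubes.

For simplicial complexes, much is known beyond the lower bound $g_2\geq 0$ and its case of equality \cite{Kalai}. Walkup \cite{Walkup} determined the $3$-manifolds that have a triangulation with $g_2\leq17$. Swartz \cite{Swartz} proved that, in every dimension, an upper bound on $g_2$ leaves only finitely many PL homeomorphism types of combinatorial manifolds.

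Does an upper bound on $g_2^c$ have the same effect? The results of \cite{Folkerts} leave this open even for the bound $0$. The question does not reduce to Swartz's theorem by triangulating the cubes: for a stack of cubes, the diagonals of the squares already make the simplicial $g_2$ grow linearly with the number of cubes. We give a positive answer in all dimensions.

\begin{theorem}\label{thm:finite}
Let $d\geq4$ and $k\geq0$. Up to PL homeomorphism, there are only finitely many closed connected PL $(d-1)$-manifolds that have a cubical decomposition $X$ with $g_2^c(X)\leq k$.
\end{theorem}

This follows from a combinatorial characterization. The operations and the class $\C_d$ are defined in Section 2. The class contains all closed connected cubical homology $(d-1)$-manifolds.

\begin{theorem}\label{thm:main}
For every $d\geq4$ there is a polynomial $p_d$ with the following property. Every $X\in\C_d$ is obtained from copies of the boundary of the $d$-cube and complexes $X_1,\dots,X_r\in\C_d$ by connected sums, $h$ handle additions and fan expansions, where $r,h\geq 0$ and
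$$g(X_i)\geq1,\qquad f_0(X_i)\leq p_d(g(X_i)),\qquad g(X)=g(X_1)+\dots+g(X_r)+2^dh .$$
The statement is false for every $d\geq 4$ if fan expansions are omitted.
\end{theorem}

It follows that all higher cubical $g$-numbers are bounded in terms of $g_2^c$ (cf.\ Corollary \ref{cor:f}). By the examples of Adin, Kalmanovich and Nevo \cite{AKN}, they are not bounded by a constant multiple of $g_2^c$.

The scheme of reducing to complexes that admit no simplifying operation is due to Walkup \cite{Walkup}. It is combined with counting relative to the star of one vertex in \cite{BGS}. Our counting function is the number of equations minus the number of unknowns in the rigidity system of \cite{Folkerts,KNN}. Lemmas \ref{lem:closure}, \ref{lem:step}, \ref{lem:upper} and \ref{lem:count} adapt arguments from \cite[Sections 3 and 4]{Folkerts}. The main new steps are Lemma \ref{lem:marks}, the treatment of vertices of large degree by fans, and Lemma \ref{lem:gain}.

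\section{Preliminaries}

A \emph{cubical complex} is a finite regular CW complex whose closed cells are combinatorial cubes, any two of which meet in a common face, possibly empty. We write $I^k$ for the $k$-cube. Throughout, $d\geq4$, and homology is taken over a fixed field.

Let $\C_d$ be the class of finite connected regular CW complexes $X$ of dimension $d-1$ such that the closed cells are cubes, the $(d-2)$-skeleton is a cubical complex, and the link $L_v$ of every vertex $v$ is a simplicial homology $(d-2)$-sphere. The intersection property is not imposed on the facets, so that the class is closed under cutting. Cells of dimension $d-2$ are \emph{ridges}. Any two facets are joined by a sequence of facets in which consecutive ones share a ridge.

We identify the vertex set of $L_v$ with the set $N(v)$ of neighbours of $v$. The \emph{corner} of a cell at its vertex $v$ is the corresponding face of $L_v$, and we say that the corner \emph{spans} the cell. A cell is determined by any one of its corners. For an edge $ab$ of $L_v$, let $v[a,b]$ be the vertex opposite $v$ in the square spanned by $ab$. Two distinct squares never share a pair of opposite vertices. In particular, distinct edges of $L_v$ give distinct vertices $v[a,b]$. A vertex is \emph{simple} if it has degree $d$, that is, if its link is the boundary of a simplex.

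A \emph{missing facet} of a simplicial homology $(d-2)$-sphere $L$ is a non-face with $d-1$ vertices all of whose proper subsets are faces. Put $g_2(L)=f_1(L)-(d-1)f_0(L)+\binom d2$. Note that a $(d-2)$-sphere contained in $L$ is all of $L$.

\begin{proposition}[\cite{BD,Fogelsanger,Kalai}]\label{prop:lbt}
Let $L$ be a simplicial homology $(d-2)$-sphere.
\begin{enumerate}[$(i)$]
\item The graph of $L$ is generically rigid in $\mathbb R^{d-1}$. Hence, if $K\subseteq V(L)$ and $|K|\geq d-1$, then at least $(d-1)|V(L)\setminus K|$ edges meet $V(L)\setminus K$. In particular, $g_2(L)\geq0$.
\item If $d\geq5$ and $g_2(L)=0$, then $L$ is stacked. Hence every clique with at most $d-2$ vertices is a face, and $L$ either is the boundary of a simplex or has a missing facet.
\end{enumerate}
\end{proposition}

From now on, $X\in\C_d$. A \emph{cell map} into $X$ is a map that takes each cell isomorphically onto a cell. A \emph{missing cube} of $X$ is a subcomplex isomorphic to $\partial I^{d-1}$ that is not the boundary of a facet. We call $X$ \emph{prime} if it has no missing cube.

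\begin{lemma}\label{lem:embed}
For $3\leq k\leq d-1$, every cell map $\partial I^k\to X$ is an embedding. If $k=d-1$ and the edges of the image at one vertex span a facet, then the image is the boundary of this facet.
\end{lemma}

\begin{proof}
Two vertices of $I^k$ that are not antipodal lie in a proper face, so they have distinct images. If two antipodal vertices had the same image, then an edge of $X$ would join antipodal vertices of a $(k-1)$-cell. This is impossible, as $2\leq k-1\leq d-2$. For the second statement, let $v$ be the given vertex and $F$ the facet. Each maximal cell of the image contains $v$ or a neighbour of $v$, and its corner there is a corner of a face of $F$.
\end{proof}

Remove the interiors of two disjoint facets and identify their boundaries by an isomorphism. We call this a \emph{connected sum} if the facets belong to two disjoint members $X_1,X_2$ of $\C_d$, and a \emph{handle addition} if they belong to one member $X'$. We only consider the case where the result $X$ lies in $\C_d$. Counting vertices and edges gives, respectively,
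\begin{equation}\label{eq:sum}
g(X)=g(X_1)+g(X_2),\qquad g(X)=g(X')+2^d .
\end{equation}

\begin{lemma}\label{lem:cut}
If $X$ has a missing cube $\Gamma$, then $X$ is formed by a connected sum or a handle addition.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:embed}, the edges of $\Gamma$ at any of its vertices $v$ form a missing facet of $L_v$. By Alexander duality, this splits $L_v$ as a connected sum of two simplicial homology spheres. Thus $\Gamma$ is locally two-sided, and it is two-sided because it is simply connected. Cut $X$ along $\Gamma$ and fill each of the two copies of $\Gamma$ with a new facet. The new vertex links are the summands just described.

Suppose two cells of dimension at most $d-2$ meet in a face $\rho$ of $X$. If $\rho\not\subseteq\Gamma$, then they still meet in $\rho$ after the cut. If $\rho\subseteq\Gamma$, then their copies meet in a copy of $\rho$ or are disjoint. Hence the one or two resulting components lie in $\C_d$.
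\end{proof}

\begin{lemma}\label{lem:closure}
Let $\sigma\subseteq N(v)$ have $k\geq4$ elements, and let every proper subset of $\sigma$ be a face of $L_v$. For $a\in\sigma$, the set $\sigma_a=\{v[a,b]:b\in\sigma\setminus a\}$ is a clique of $L_a$. If $\sigma_a$ is a face of $L_a$ for every $a\in\sigma$, then there is a cell map $\partial I^k\to X$ that takes the edges at one vertex to the edges $va$, $a\in\sigma$.
\end{lemma}

\begin{proof}
The $3$-cubes spanned at $v$ by the triples in $\sigma$ show that $\sigma_a$ is a clique. Let $F_a$ be the cell spanned by $\sigma\setminus a$ at $v$, and let $D_a$ be the cell spanned by $\sigma_a$ at $a$. Map the $2k$ facets of $I^k$ onto these cells. For $a\neq b$, the maps onto $F_a$ and $F_b$ agree on the common face, since they give it the same corner at $v$. The same holds for $F_b$ and $D_a$ at $a$. It also holds for $D_a$ and $D_b$ at $v[a,b]$, where both corners consist of the vertices opposite $v$ in the $3$-cubes spanned by $\{a,b,c\}$, $c\in\sigma\setminus\{a,b\}$.
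\end{proof}

\begin{lemma}\label{lem:simple}
\begin{enumerate}[$(i)$]
\item If two opposite vertices of a square are simple, then so are the other two.
\item If a vertex and all its neighbours are simple, then $X$ has diameter at most $d$ and at most $2^d$ vertices. If, in addition, $g(X)=0$, then $X\cong\partial I^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ An edge at a simple vertex has the boundary of a simplex as its link. So the link of each of the other two vertices contains two adjacent vertices of degree $d-1$. The union of their stars is the boundary of a $(d-1)$-simplex, and hence is the whole link.

$(ii)$ Lemma \ref{lem:closure} gives a cell map $\partial I^d\to X$. It is an isomorphism on every vertex link, so it is onto and all vertices of $X$ are simple. Hence $g(X)=2^d-f_0(X)$, and the statements follow.
\end{proof}

\begin{definition}
Let $B_k$ be the disc formed by $k$ squares $(z,x_i,y_i,x_{i+1})$, $0\leq i<k$, and let $P_k$ be the path $x_0y_0x_1\cdots y_{k-1}x_k$. With $J=I^{d-2}$, put
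$$\Phi_k=(B_k\times\partial J)\cup(P_k\times J).$$
This is a PL $(d-1)$-ball with the same boundary as $(x_0zx_k)\times J$, so its boundary does not depend on $k$. A \emph{fan contraction} replaces a subcomplex $\Phi_3$ of $X$ by $\Phi_2$. The reverse operation is a \emph{fan expansion}. We call $X$ \emph{irreducible} if it is prime and has no subcomplex isomorphic to $\Phi_3$.
\end{definition}

A fan contraction preserves the PL type of $X$ and of its links, and the links remain simplicial. Each cell of $\Phi_2$ corresponds to a cell over the first or the last square of $B_3$ that has the same intersection with the boundary of the ball. So the intersection property is preserved, and the result lies in $\C_d$. The operation removes $2^{d-1}$ vertices and $(d+1)2^{d-2}$ edges. Hence it preserves $g$. It also lowers the number of facets.

We say that $X$ has a \emph{long fan} if there are a vertex $z$, a path $x_0\cdots x_5$ in $L_z$ and a set $\tau$ of $d-2$ neighbours of $z$ such that the following hold for $0\leq i\leq4$:
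\begin{itemize}
\item the link of the edge $x_ix_{i+1}$ in $L_z$ is $\partial\tau$;
\item the vertex $y_i=z[x_i,x_{i+1}]$ is simple;
\item for each $t\in\tau$, the vertex $y_i^t$ opposite $z$ in the $3$-cube spanned by $\{x_i,x_{i+1},t\}$ is simple.
\end{itemize}

\begin{lemma}\label{lem:fan}
If $X$ has a long fan, then $X$ has a subcomplex isomorphic to $\Phi_3$.
\end{lemma}

\begin{proof}
Let $Q_i$ be the ridge spanned at $y_i$ by the vertices $y_i^t$. All vertices of $Q_i$ are simple, by Lemma \ref{lem:simple}$(i)$ and induction on the distance from $y_i$. The two facets containing $Q_i$ give the two edges leaving $Q_i$ at each of its vertices. Each maximal proper face of $Q_i$ spans a further facet with these two edges. Together, these facets define a cell map on the $i$-th copy of $\Phi_1$ in $\Phi_5$, taking $y_i\times J$ to $Q_i$. Indeed, every non-empty intersection of two facets of this copy contains a vertex of $y_i\times J$, and its image is determined by the corner there.

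Consecutive maps agree on $x_i\times J$ and on $zx_i\times\partial J$, as one sees by comparing corners at $x_i$ and at the vertices $z[x_i,t]$. So we have a cell map $\Phi_5\to X$. For a vertex $p$ of $B_5$ and a vertex $\epsilon$ of $J$, denote the image of $(p,\epsilon)$ by $p(\epsilon)$, where $p(0)=p$.

For each $\epsilon$, the vertices $x_0(\epsilon),\dots,x_5(\epsilon)$ are distinct. This holds for $\epsilon=0$, and it passes along each edge of $J$ because squares are determined by their corners. In the same way, $y_{i-1}(\epsilon)\neq y_i(\epsilon)$. So, for $1\leq i\leq4$, the link of $x_i(\epsilon)$ contains the suspension of the boundary of a $(d-2)$-simplex, and equals it. Thus $y_i(\epsilon)$ has degree $d$, the vertices $x_1(\epsilon),\dots,x_4(\epsilon)$ have degree $d+1$, and $z(\epsilon)$ has degree at least $d+4$.

The vertices $z(\epsilon)$ are distinct. For $d\geq5$ this is Lemma \ref{lem:embed}. For $d=4$, suppose that $z(\epsilon)=z(\epsilon')$ for antipodal $\epsilon,\epsilon'$. Then two adjacent edges of $z\times\partial J$ have the same image, and so do the corresponding squares of $zx_1\times\partial J$. This gives $x_1(\epsilon)=x_1(\epsilon')$, which is impossible since $x_1\times J$ is a cell.

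For $1\leq i\leq4$, the vertex $x_i(\epsilon)$ has only one neighbour of degree greater than $d+1$. So it determines $\epsilon$, and then $i$. For $1\leq i\leq3$, the vertex $y_i(\epsilon)$ determines its two non-simple neighbours, and hence $\epsilon$ and $i$. Therefore the map is an embedding over the three middle squares of $B_5$.
\end{proof}

\section{Some consequences of an upper bound on $g$}

Write $g=g(X)$ and $V=V(X)$. A quantity is called \emph{bounded} if it is at most a polynomial in $g$ that depends only on $d$. For $S\subseteq V$, let $N(S)$ be the set of vertices having a neighbour in $S$, and put
$$\f(S)=\sum_{u\in V}\max\{|N(u)\cap S|-1,\,0\}-d|S|=\sum_{b\in S}(\deg b-d)-|N(S)| .$$
We call the summand indexed by $u$ the \emph{term} of $u$. The second expression shows that $\f(V)=g-2^d$ and that
\begin{equation}\label{eq:super}
\f(S\cup T)+\f(S\cap T)\geq\f(S)+\f(T),
\end{equation}
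\begin{equation}\label{eq:single}
\f(S\cup b)-\f(S)=|N(b)\cap N(S)|-d\qquad(b\notin S).
\end{equation}
For $K\subseteq N(w)$, let $L_w[K]$ be the induced subgraph of $L_w$, and put
$$\gamma_w(K)=f_1(L_w[K])-(d-1)|K|+\binom d2 .$$
Thus $\gamma_w(N(w))=g_2(L_w)$, and $\gamma_w(K)\leq0$ if $|K|\in\{d-1,d\}$.

\begin{lemma}\label{lem:step}
Let $K=N(w)\cap S$ be non-empty, and let $U\subseteq N(w)\setminus S$. Call an edge of $L_w[K\cup U]$ \emph{new} if it meets $U$. For $u\neq w$, let $\delta(u)$ be the increase in the term of $u$ when $U$ is added to $S$, reduced by $1$ if $u=w[a,b]$ for a new edge $ab$. Then $\delta(u)\geq\max\{0,|N(u)\cap U|-2\}$ and
$$\f(S\cup U)-\f(S)=\gamma_w(K\cup U)-\gamma_w(K)+\sum_{u\neq w}\delta(u).$$
In particular, if $|K|\geq d-1$, then $\f(S\cup N(w))\geq\f(S)$.
\end{lemma}

\begin{proof}
The term of $w$ increases by $|U|$, and the term of any $u$ increases by at least $|N(u)\cap U|-1$. The vertices $w[a,b]$ for the new edges $ab$ are distinct, and each of their terms increases by at least $1$. The last statement follows from Proposition \ref{prop:lbt}$(i)$.
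\end{proof}

\begin{lemma}\label{lem:upper}
If $S$ contains the vertices of a facet, then $\f(S)\leq g-2^d$. Consequently $g\geq0$, and the numbers $\f(S)$, $S\subseteq V$, and $g_2(L_w)$, $w\in V$, are bounded.
\end{lemma}

\begin{proof}
Let $V(F)\subseteq S$ for a facet $F$. By Lemma \ref{lem:step}, we can add $N(w)$ for all $w\in V(F)$ without lowering $\f$. The new set contains the vertices of all facets that share a ridge with $F$. Repeating this, we reach $V$. Since $\f(V(F))\geq(d-2)2^{d-1}-d2^{d-1}=-2^d$, we get $g\geq0$. By \eqref{eq:single}, adding $V(F)$ to an arbitrary set lowers $\f$ by at most $d2^{d-1}$. Finally, $\f(N(w))\geq g_2(L_w)-1-\binom d2$.
\end{proof}

A $4$-cycle in the graph of $X$ is \emph{empty} if it is not the boundary of a square.

\begin{lemma}\label{lem:marks}
There is a set $Z\subseteq V$ with $|Z|\leq(2d+1)g$ such that:
\begin{enumerate}[$(i)$]
\item $g_2(L_u)=0$ for every $u\notin Z$;
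\item if $d=4$, then each pair of opposite vertices of an empty $4$-cycle meets $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $S=V(F)$ for a facet $F$, and enlarge $S$ in steps. If some set $U$ with $|U|\leq2$ satisfies $\f(S\cup U)>\f(S)$, add it; this is a \emph{short step}. Otherwise add $N(w)$ for some $w$ with $|N(w)\cap S|\geq d-1$ and $N(w)\not\subseteq S$; this is a \emph{long step at $w$}. By the proof of Lemma \ref{lem:upper}, the process ends with $S=V$. Put $u$ in $Z$ in each of the following cases:
\begin{enumerate}[(a)]
\item the initial term of $u$ exceeds $d-2$ and $u\in F$, or it is positive and $u\notin F$;
\item the term of $u$ increases in a short step;
\item $\delta(u)>0$ in a long step at another vertex;
\item $\gamma_u$ increases in a long step at $u$.
\end{enumerate}
Case (a) gives at most $\f(V(F))+2^d$ vertices. A step that increases $\f$ by $\Delta$ gives at most $\Delta$ vertices if it is long, and at most $\Delta+2d\leq(2d+1)\Delta$ if it is short. Hence $|Z|\leq(2d+1)g$.

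Let $u\notin Z$, and write $K_u=N(u)\cap S$. Initially $|K_u|\leq d-1$. Every step other than a long step at $u$ adds at most two vertices to $K_u$. Moreover, once $K_u\neq\emptyset$, the number $\gamma_u(K_u)$ never increases. This follows from (b) for short steps and from (d) for a long step at $u$. If it increased in a long step at another vertex, then by Lemma \ref{lem:step} the at most two vertices added to $K_u$ would have given a short step. When $|K_u|$ first becomes at least $d-1$, it is at most $d$, and so $\gamma_u(K_u)\leq0$. This proves $(i)$.

Now let $d=4$. The final value of $\gamma_u$ is $0$, so for $u\notin Z$ the planar graph $L_u[K_u]$ has exactly $3|K_u|-6$ edges whenever $|K_u|\geq3$. Suppose that $a,a'\notin Z$ are opposite in an empty $4$-cycle. Consider the first time at which $S$ contains $b$ and $b'$ for some empty $4$-cycle $(a,b,a',b')$. By (a), this is not the initial time. Say that $b'$ has just been added. The terms of $a$ and $a'$ both increased, so the step was a long step at some vertex $w$. We call a vertex \emph{old} if it was in $S$ before this step, and observe:
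\begin{itemize}
\item[$(*)$] If $b$ is old, then there is no square $(a,p,a',b')$ with $p$ old.
\end{itemize}
Indeed, $p\neq b$, and by the choice of the step $(a,b,a',p)$ would be a second square in which $a$ and $a'$ are opposite.

\smallskip\noindent\textbf{Case 1:} Let $w\in\{a,a'\}$, say $w=a$. Since $\delta(a')=0$, the term of $a'$ increased by exactly $1$, and $a'=a[p,p']$ for a new edge $pp'$. If $a'$ had no old neighbour, then $\{p,p'\}=\{b,b'\}$, and the cycle is not empty. Otherwise $b'$ is the only vertex added to $K_{a'}$, which contradicts $(*)$.

\smallskip\noindent\textbf{Case 2:} Let $w\notin\{a,a'\}$. The term of $a$ increased by exactly $1$, and $a=w[p,p']$ for a new edge $pp'$. Suppose that $a$ had at least three old neighbours. Then only $b'$ was added to $K_a$, and it is adjacent in $L_a$ to three old vertices $p_1,p_2,p_3$. By $(*)$, the five neighbours $a$, $a'$, $a[b',p_i]$ of $b'$ are distinct. Each has an old neighbour, so by \eqref{eq:single} a short step was available, a contradiction.

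Hence $|K_a|\leq3$ after the step. If $|K_a|=3$, then $L_a[K_a]$ is a triangle. If $|K_a|=2$, then $\{p,p'\}=\{b,b'\}$. In both cases $bb'$ is an edge of $L_a$, and similarly it is an edge of $L_{a'}$. The two corresponding squares share the opposite vertices $b,b'$, so they coincide. Again the cycle is not empty. This proves $(ii)$.
\end{proof}

\begin{lemma}\label{lem:thin}
Let $z\in V$, and let $M\subseteq N(z)$ have bounded size. Suppose that every edge of $L_z$ disjoint from $M$ has link $\partial\tau$ for some $\tau\subseteq M$ with $|\tau|=d-2$. Call $x\in N(z)\setminus M$ \emph{thin} if its link in $L_z$ is the join of $\partial\tau$, for some $\tau\subseteq M$, with two vertices outside $M$. Then all but a bounded number of vertices of $L_z$ are thin, and the thin vertices induce a cycle or a bounded number of paths. The set $\tau$ is constant on each component.
\end{lemma}

\begin{proof}
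Let $x\notin M$ have $\mu(x)$ neighbours in $M$ and $j(x)$ other neighbours in $L_z$, and put $\omega(x)=\mu(x)+j(x)/2-(d-1)$. Counting edges gives
$$\sum_{x\in N(z)\setminus M}\omega(x)\leq g_2(L_z)+(d-1)|M| ,$$
which is bounded. A thin vertex has $\omega(x)=0$.

Suppose that $x$ has degree $d-1$ in $L_z$. No triangle of $L_z$ is disjoint from $M$, so $j(x)\leq1$ and $\omega(x)\geq-1/2$. Moreover, $x$ lies in a facet of $L_z$ whose other $d-2$ vertices are in $M$. Hence there are at most $2\binom{|M|}{d-2}$ such vertices.

Suppose that $x$ has degree at least $d$ and $\mu(x)\leq d-2$. Then $j(x)\geq2$, and all edges from $x$ to vertices outside $M$ have the same link $\partial\tau$. So $x$ is thin. Every remaining vertex therefore has $\omega(x)\geq\max\{1,j(x)\}/2$. Thus both the number of non-thin vertices outside $M$ and the sum of their numbers $j(x)$ are bounded. This bounds the number of paths of thin vertices. Adjacent thin vertices have the same $\tau$, and if $C$ is a cycle of thin vertices, then $L_z$ is the join of $C$ and $\partial\tau$.
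\end{proof}

\section{Cubical manifolds of dimension at least four}

In this section $d\geq5$, the complex $X$ is prime, and $Z$ is the set of Lemma \ref{lem:marks}.

\begin{lemma}\label{lem:far}
Every vertex $v\notin Z\cup N(Z)$ is simple.
\end{lemma}

\begin{proof}
Otherwise $L_v$ has a missing facet $\sigma$, by Proposition \ref{prop:lbt}$(ii)$. Here $|\sigma|=d-1\geq4$. Each clique $\sigma_a$ of Lemma \ref{lem:closure} has $d-2$ vertices, so it is a face of the stacked sphere $L_a$. Lemmas \ref{lem:closure} and \ref{lem:embed} now give a missing cube.
\end{proof}

\begin{lemma}\label{lem:M}
For every vertex $z$ there is a set $M_z\subseteq N(z)$ satisfying the hypothesis of Lemma $\ref{lem:thin}$ such that $z[a,b]$ is simple for every edge $ab$ of $L_z$ disjoint from $M_z$.
\end{lemma}

\begin{proof}
If $z$ is simple, take $M_z=N(z)$. Assume that it is not. For $z'\in Z$, let $e(z')$ be the number of edges $ab$ of $L_z$ such that $z'\notin\{a,b\}$ and $z[a,b]$ is adjacent to $z'$. Each such $z[a,b]$ has at least three neighbours in $N(z)\cup z'$. Hence
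$$\f(N(z)\cup z')\geq e(z')-1-\binom d2-d ,$$
and $e(z')$ is bounded by Lemma \ref{lem:upper}. So only a bounded number of edges $ab$ disjoint from $Z$ have $z[a,b]\in Z\cup N(Z)$. Let $M_z$ consist of their ends and of $N(z)\cap Z$.

If $ab$ is disjoint from $M_z$, then $z[a,b]$ is simple by Lemma \ref{lem:far}. So the link of $ab$ in $L_z$ is $\partial\tau$ with $|\tau|=d-2$. Suppose that $c\in\tau\setminus M_z$. Then $z[a,b]$, $z[a,c]$ and $z[b,c]$ are simple vertices of a $3$-cube. By Lemma \ref{lem:simple}$(i)$, the vertices $a$ and $b$ are simple, and then so is $z$. This contradiction shows that $\tau\subseteq M_z$.
\end{proof}

\begin{theorem}\label{thm:high}
Let $d\geq5$, and let $X\in\C_d$ be irreducible. Then $f_0(X)$ is bounded. If $g=0$, then $X\cong\partial I^d$.
\end{theorem}

\begin{proof}
Let $x_0x_1\cdots$ be a path of thin vertices in a link $L_z$, with common set $\tau$. For $t\in\tau$, the vertices $u_i=z[x_i,t]$ form a path in $L_t$, and $y_i^t=t[u_i,u_{i+1}]$ is simple unless $u_i$ or $u_{i+1}$ lies in $M_t$. This excludes a bounded number of indices $i$. By Lemma \ref{lem:fan}, $X$ has no long fan, so the path has bounded length. By Lemma \ref{lem:thin}, all degrees in $X$ are bounded.

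If some vertex is at distance at least $3$ from $Z$, then we are done by Lemmas \ref{lem:far} and \ref{lem:simple}$(ii)$. This includes the case $g=0$, where $Z=\emptyset$. Otherwise every vertex is within distance $2$ of $Z$, and $f_0(X)$ is bounded.
\end{proof}

\section{Cubical 3-manifolds}

Let $d=4$. Now every link has $g_2=0$, and Lemma \ref{lem:far} is not available. Until Theorem \ref{thm:three}, we assume that $X$ is prime and that its graph is bipartite, with black and white vertices. The function $\f$ is additive over the two colours, and it is at least $-8$ on the four vertices of one colour in a facet. So Lemma \ref{lem:upper} gives
\begin{equation}\label{eq:half}
\f(S)\leq g-8
\end{equation}
for every set $S$ of one colour that contains four vertices of a facet.

Fix a vertex $z$. For $x\neq z$, put $n(x)=|N(x)\cap N(z)|$. We call $x$ \emph{regular} if $n(x)=2$ and $x$ is opposite $z$ in a square. We call $x$ \emph{exceptional} if $n(x)\geq2$ and $x$ is not regular. For $a\in N(z)$, the link of $z$ in $L_a$ is the cycle formed by the vertices $z[a,b]$. Its length $k_a$ is the degree of $a$ in $L_z$. A \emph{chord at $a$} is an edge of $L_a$ joining two non-consecutive vertices of this cycle.

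\begin{lemma}\label{lem:count}
There are at most $g$ exceptional vertices. Moreover, there is a set $M_z\subseteq N(z)$ with $|M_z|\leq339g$ that contains all neighbours of exceptional vertices in $N(z)$, such that every $a\in N(z)\setminus M_z$ has the following properties.
\begin{enumerate}[$(i)$]
\item There are $k_a-3$ chords at $a$.
\item If $x=z[a,b]$ and $x'=z[a,c]$ are joined by a chord at $a$, then there are squares $(a,x,q,x')$, $(b,x,q,z^*)$ and $(c,x',q,z^*)$ with $z^*$ exceptional. In particular, $b,c\in M_z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $A=N(z)$, $S=N(A)$, $m=|A|$ and $D=\sum_{a\in A}\deg a$. The link $L_z$ has $E=3m-6$ edges. Let $\eta=\sum_{x\in S\setminus z}(n(x)-1)-E$. Then $\f(A)=\eta-7$. Adding to $A$ the vertex opposite $z$ in a facet lowers $\f$ by at most $1$, so $\eta\leq g$ by \eqref{eq:half}. An exceptional vertex $x$ contributes at least $\max\{1,n(x)/3\}$ to $\eta$. Hence there are at most $g$ of them, and their numbers $n(x)$ sum to at most $3g$. Also, $|S|=1+D-m-E-\eta$.

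By a \emph{pair} we mean a vertex $a\in A$ together with an edge $xx'$ of $L_a$ not containing $z$. There are $3D-6m-2E$ pairs. We regard a pair as the edge $xx'$ of $L_q$, where $q=a[x,x']$. If $q\in A$, then $x$ and $x'$ are not both regular. By the planarity of $L_x$, an exceptional vertex $x$ occurs in at most $6n(x)$ pairs with $q\in A$. So there are at most $18g$ such pairs.

For $q\notin A$, the pairs form a subgraph $G_q$ of $L_q$ on the vertex set $N(q)\cap S$. The edges of $G_q$ at $x$ correspond to the edges of $L_x$ between $q$ and $A$. So the degree of $x$ in $G_q$ is at most $n(x)$. Since a planar bipartite graph has at most twice as many edges as vertices, we also have $\sum_q\max\{\deg_{G_q}x-2,0\}\leq2n(x)$. Hence, after deleting at most $6g$ edges in total, all $G_q$ have maximum degree at most $2$. Let $\beta$ be the total number of cycles that remain.

The term of $a\in A$ in $\f(S)$ is $\deg a-1$. The term of $q\notin A$ is at least the number of remaining edges of $G_q$ minus the number of its cycles. Therefore
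$$g-8\geq\f(S)\geq(D-m)+(3D-6m-2E-24g-\beta)-4|S|\geq3m-16-24g-\beta ,$$
that is, $\beta\geq3m-8-25g$.

Every vertex $x$ on one of these cycles has $n(x)\geq2$. The neighbours $x\neq z$ of $a$ with $n(x)\geq2$ are the $k_a$ vertices $z[a,b]$ and some number $p_a$ of further vertices, which are exceptional. By the planarity of $L_a$, at most $s_a=2k_a-3+3p_a$ pairs at $a$ lie on the cycles. We have $\sum_as_a\leq9m-24+9g\leq3\beta+84g$. So at most $84g$ cycles have length greater than $3$, and the triangles contain at least $9m-24-327g$ pairs. Hence, for all but $336g$ vertices $a$, exactly $s_a$ pairs at $a$ lie on triangles. Let $M_z$ consist of the other vertices of $A$ and of the neighbours of exceptional vertices in $A$.

Let $a\notin M_z$. Then $p_a=0$, so $(i)$ holds and every chord $xx'$ at $a$ lies on a triangle $xx'z^*$ of some $G_q$. Since $x$ and $x'$ are regular, the other two edges of this triangle are pairs at $b$ and at $c$. This gives the three squares in $(ii)$. If $z^*$ were regular, then these squares and the three squares spanned at $z$ by $ab$, $ac$, $bc$ would form the boundary of a cube. As $X$ is prime, $abc$ would be a face of $L_z$, and $xx'$ would not be a chord.
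\end{proof}

Let $Z'$ be the set of vertices that lie on empty $4$-cycles. A vertex opposite $z$ in an empty $4$-cycle is exceptional for $z$. So Lemmas \ref{lem:marks}$(ii)$ and \ref{lem:count} give $|Z'|\leq9g(g+1)$.

\begin{lemma}\label{lem:degree}
If $X$ has no long fan, then all degrees in $X$ are bounded.
\end{lemma}

\begin{proof}
Let $z$ be non-simple, and let $xx'$ be an edge of $L_z$ disjoint from $M_z$. One of its ends, say $x$, has $k_x\geq4$. The chords at $x$ triangulate a $k_x$-gon, and none of them ends at $z[x,x']$. So the two neighbours of $z[x,x']$ on this polygon are joined by a chord. Hence both vertices in the link of $xx'$ lie in $M_z$, and Lemma \ref{lem:thin} applies.

It suffices to bound the length of a path of thin vertices $x_i$ in $L_z$. Let $\tau=\{t,t'\}$ be its common set. Put $u_i=z[x_i,t]$, $u_i'=z[x_i,t']$ and $y_i=z[x_i,x_{i+1}]$. The $u_i$ form a path in $L_t$ and the $u'_i$ form a path in $L_{t'}$. If the length exceeds a suitable bounded number, we can pass to a subpath $x_{-1}\cdots x_6$ on which all $u_i$ are thin in $L_t$, all $u_i'$ are thin in $L_{t'}$, and no $y_i$ lies in $Z'$.

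By Lemma \ref{lem:count}, the chord at $x_i$ is $u_iu_i'$, and there are squares $(x_i,u_i,q_i,u_i')$, $(t,u_i,q_i,z_i^*)$ and $(t',u_i',q_i,z_i^*)$ with $z_i^*$ exceptional. For $0\leq i\leq5$, the link of $u_i$ in $L_t$ is a $4$-cycle containing the path $u_{i-1}zu_{i+1}$. As $u_{i-1}$ and $u_{i+1}$ are regular, its fourth vertex is $z_i^*$. It follows that $z^*=z_i^*$ does not depend on $i$, and that $\{z^*,u_i,u_{i+1}\}$ spans a facet at $t$. Similarly, $\{z^*,u_i',u_{i+1}'\}$ spans a facet at $t'$.

For $0\leq i\leq4$, both facets contain $y_i^*=z^*[q_i,q_{i+1}]$. This vertex is adjacent to $y_i^t$ and to $y_i^{t'}$. Also $y_i^*\neq y_i$, because the edges $y_i^ty_i$ and $y_i^ty_i^*$ belong to the two different facets on the square $(t,u_i,y_i^t,u_{i+1})$. As $y_i\notin Z'$, the $4$-cycle $(y_i,y_i^t,y_i^*,y_i^{t'})$ bounds a square $Q_i$.

The squares $Q_i$ and $(x_i,u_i,q_i,u_i')$, with the four squares between them, form the boundary of a cube. It bounds a facet because $X$ is prime. The same holds for $Q_i$ and $(x_{i+1},u_{i+1},q_{i+1},u_{i+1}')$. So the link of each vertex of $Q_i$ contains the boundary of a tetrahedron, and these vertices are simple. Thus $x_0\cdots x_5$ gives a long fan, a contradiction.
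\end{proof}

It remains to exclude a long thin manifold. The next lemma shows that every region not yet reached adds to $\f$.

\begin{lemma}\label{lem:gain}
Let $v$ be a black vertex, and let $U$ be the set of black vertices within distance $20$ of $v$. Let $S$ be a set of black vertices. Suppose that no vertex of $S\cup Z'$ is within distance $10$ of $v$, and that $S$ contains the black vertices of a facet $F_0$ having a vertex within distance $11$ of $v$. Then $\f(T)>\f(S)$ for some $T$ with $S\subseteq T\subseteq S\cup U$.
\end{lemma}

\begin{proof}
Suppose not. Call $T$ \emph{tight} if $S\subseteq T\subseteq S\cup U$ and $\f(T)=\f(S)$. By \eqref{eq:super}, unions of tight sets are tight. Let $T$ be tight, and let $w$ be a white vertex within distance $19$ of $v$ with at least three neighbours in $T$. By Lemma \ref{lem:step}, the set $T\cup N(w)$ is tight and $L_w[N(w)\cap T]$ is a maximal planar graph.

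Let $b$ be a black vertex within distance $6$ of $v$, and let $S_b$ be the largest tight set not containing $b$. Call a neighbour of $b$ \emph{active} if it has at least three neighbours in $S_b$. No empty $4$-cycle passes through a neighbour of $b$. In particular, a neighbour of $b$ has at most two common neighbours with any other vertex.

\smallskip\noindent\textbf{Step 1:} \emph{If $a,a'\in N(b)$ are equal, or are opposite in a square, then there is an active vertex other than $a$ and $a'$.}

Suppose not, and call a facet \emph{known} if its black vertices lie in $S_b$. By the maximality of $S_b$, we have $N(w)\subseteq S_b$ for every white vertex $w\neq a,a'$ of a known facet, provided $w$ is within distance $19$ of $v$. So, in this range, being known passes across every square that contains neither $a$ nor $a'$.

Next consider a square $(a,x,c,y)$ with $c\neq a'$. If $a'\neq a$, then $x$ and $y$ are not both adjacent to $a'$, since $(a,x,a',y)$ would be an empty $4$-cycle; say $x$ is not. The other squares on the edge $xc$ contain neither $a$ nor $a'$. Going around this edge, we see that being known passes across $(a,x,c,y)$ as well. The same holds with $a$ and $a'$ interchanged. For a square $(a,x,a',y)$, we go around the edge $ax$ and use the cases already treated.

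Join $F_0$ to a facet containing $b$ through the stars of the vertices of a path that stays within distance $11$ of $v$. All facets involved, including those on the detours, lie within distance $14$ of $v$. Hence they are all known. This gives $b\in S_b$, a contradiction.

\smallskip\noindent\textbf{Step 2:} \emph{The set $S_b\cup b$ is tight, and $W_b=N(b)\cap N(S_b)$ consists of four vertices $a_1,\dots,a_4$ that are pairwise adjacent in $L_b$. If $o_{ij}=b[a_i,a_j]$, then $b$ and the three vertices $o_{ij}$, $j\neq i$, are pairwise adjacent in $L_{a_i}$.}

Active vertices exist by Step 1. Let $a$ be one, put $K=N(a)\cap S_b$, and choose an active vertex $w\neq a$. The tight set $S_b\cup N(w)$ meets $N(a)$ in $K$, the vertex $b$, and at most one further vertex. Both this set and $K$ induce maximal planar subgraphs of $L_a$. So one of the added vertices is adjacent to the three vertices of a face of the plane graph $L_a[K]$. By Lemma \ref{lem:step}, adding this vertex to $S_b$ gives a tight set, so it is $b$.

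By \eqref{eq:single}, $|W_b|=4$. Thus $W_b$ consists of $a$ and the three vertices $a[b,p]$, where $p$ runs over the vertices of that face. Hence $a$ is adjacent in $L_b$ to the other members of $W_b$, and the three corresponding vertices opposite $b$ lie in $S_b$ and form a triangle in $L_a$. This holds for every active vertex. By Step 1, at least three members of $W_b$ are active. So all six vertices $o_{ij}$ exist and lie in $S_b$, and the fourth member is active too.

\smallskip
For black vertices $o,o'$ within distance $6$ of $v$, write $o\leq o'$ if every tight set containing $o'$ contains $o$. Equivalently, $o'\notin S_o$. This is a partial order; it is antisymmetric because $S_o$ and $S_o\cup o$ are both tight. So every non-empty set of such vertices has an element $o$ for which all the others lie in $S_o$. Note that if $o'\in S_o$ is opposite $o$ in a square, then both white vertices of that square lie in $W_o$.

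Put $c_i^{jk}=a_i[o_{ij},o_{ik}]$. This vertex is not in $W_b$, since it would then have three common neighbours with $a_i$. Call the triple $ijk$ \emph{closed} if $a_ia_ja_k$ is a face of $L_b$. We claim that
\begin{equation}\label{eq:closed}
ijk\text{ is closed if and only if }c_i^{jk}=c_j^{ik}.
\end{equation}
If the triple is closed, both vertices are opposite $b$ in the corresponding facet. Conversely, if both equal $c$, then $(a_k,o_{ik},c,o_{jk})$ is a square. It completes the boundary of a cube, which bounds a facet since $X$ is prime.

\smallskip\noindent\textbf{Step 3:} \emph{If $b$ is within distance $4$ of $v$, then at most one triple is not closed.}

Put $o=o_{12}$. We prove two statements, which then hold for any permutation of the indices.
\begin{enumerate}[(A)]
\item If $o_{13},o_{14},o_{23},o_{24}\in S_o$, then $123$ and $124$ are closed.
\item If $o_{13},o_{23},o_{14}\in S_o$ and $124$ is closed, then $123$ is closed.
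\end{enumerate}
In both cases $W_o=\{a_1,a_2,c_1^{23},c_1^{24}\}$, and $c_2^{13}$ is one of the last two of these vertices. In (B), we have $c_1^{24}=c_2^{14}\neq c_2^{13}$, and \eqref{eq:closed} applies.

In (A), we have $\{c_2^{13},c_2^{14}\}=\{c_1^{23},c_1^{24}\}$. Consider the square $s=(b,a_1,o,a_2)$. The links of its vertices contain complete graphs on
$$W_b,\qquad\{b,o,o_{13},o_{14}\},\qquad W_o,\qquad\{b,o,o_{23},o_{24}\},$$
and $s$ gives an edge of each. Choose one of the two facets on $s$. In each link it selects one side of that edge, hence a face of the plane graph $K_4$, and hence a third vertex. This third vertex belongs to the first edge of $K_4$ that we meet when turning around either end of the given edge towards the chosen side. Around an edge of $X$, the cyclic order of the squares is the same in the links of its two ends. Choose the facet that selects $a_3$ at $b$. Following $ba_1$ and then $a_1o$, we see that it selects $o_{13}$ at $a_1$ and $c_1^{23}$ at $o$. Following $ba_2$ and then $a_2o$, we see that it selects $c_2^{13}$ at $o$. Hence $c_1^{23}=c_2^{13}$ and $c_1^{24}=c_2^{14}$, which proves (A).

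Now take a maximal one among the six vertices $o_{ij}$, say $o_{14}$. By (A), the triples $124$ and $134$ are closed. Take a maximal one among the other five. If it is $o_{23}$, then (B) shows that $123$ is closed once $234$ is, and we argue as follows: the vertices $o_{12},o_{13},o_{24},o_{34}$ all lie in $S_{o_{23}}$, so both triples are closed by (A). Otherwise we may assume that it is $o_{12}$, and $123$ is closed by (B), applied with $o_{24}$ in place of $o_{14}$.

\smallskip\noindent\textbf{Step 4:} \emph{If $b$ is within distance $2$ of $v$, then $b$ is simple.}

Suppose that $123$ is not closed, and let $o=o_{12}$ be maximal among $o_{12},o_{13},o_{23}$. By \eqref{eq:closed}, $W_o=\{a_1,a_2,c_1^{23},c_2^{13}\}$. By Step 3 applied to $o$, one of the two triples in $W_o$ containing $a_1$ and $a_2$ spans a facet; say $\{a_1,a_2,c_1^{23}\}$ does. The corner of this facet at $a_1$ is $\{o,b,o_{13}\}$, so its corner at $b$ is $\{a_1,a_2,a_3\}$. This is a contradiction. Hence all four triples are closed, and $b$ is simple.

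\smallskip
By Step 4 and Lemma \ref{lem:simple}$(i)$, the vertex $v$ and all its neighbours are simple. So $X$ has diameter at most $4$, which contradicts the hypothesis on $S$.
\end{proof}

\begin{theorem}\label{thm:three}
Let $X\in\C_4$ be irreducible. Then $f_0(X)$ is bounded. If $g=0$, then $X\cong\partial I^4$.
\end{theorem}

\begin{proof}
The complex $X$ is prime and has no long fan. If its graph is not bipartite, consider the connected double cover defined by the two proper colourings of each cube. It lies in $\C_4$, has a bipartite graph and has no long fan. It is prime by Lemma \ref{lem:embed}. Its invariant is $2g-16$, so $g\geq8$ in this case. Hence it suffices to treat a prime complex with a bipartite graph and no long fan.

If $g=0$, then $M_z=\emptyset$ for every $z$. By Lemma \ref{lem:count} there are no chords, and $k_a=3$ for all $a$. So every vertex is simple, and Lemma \ref{lem:simple}$(ii)$ applies.

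In general, fix a facet $F$. Choose a maximal family of black vertices $v_1,\dots,v_k$ at distance greater than $40$ from each other and from $Z'\cup V(F)$. Order the facets so that $F$ comes first and every other facet shares a ridge with an earlier one. Start with the set $S$ of black vertices of $F$. For each facet in turn, add to $S$ the neighbours of its four white vertices. The black vertices of a facet are in $S$ when its turn comes, so these additions do not lower $\f$.

Just before the turn of the first facet that has a vertex within distance $11$ of $v_i$, enlarge $S$ by Lemma \ref{lem:gain}. Its hypotheses hold, since neither the earlier facets nor the enlargements at the other $v_j$ have added a vertex within distance $10$ of $v_i$. At the end, $\f(S)\geq k-8$, and \eqref{eq:half} gives $k\leq g$.

Every vertex is within distance $41$ of $\{v_1,\dots,v_k\}\cup Z'\cup V(F)$. This set has bounded size, and the degrees are bounded by Lemma \ref{lem:degree}. This proves the result.
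\end{proof}

\begin{remark}\label{rem:sharp}
Fan expansions are necessary for every $d\geq4$. Let $B$ be the disc formed by $m\geq4$ squares around an interior vertex $z$, and let $X=\partial(B\times I^{d-2})$. A vertex over $p\in B$ has degree $\deg_Bp+d-2$. Hence
$$g(X)=2^d+2^{d-2}\sum_{p}(\deg_Bp-3)=2^{d-2}.$$
The link of a vertex over $z$ is the join of an $m$-cycle and the boundary of a $(d-3)$-simplex, and it has no missing facet. Every missing facet of any other link contains a vertex over $z$. So these complexes are prime, have the same value of $g$, and are arbitrarily large.
\end{remark}

\medskip
\noindent\emph{Proof of Theorem} \ref{thm:main}.
We use induction on $g(X)$, and then on the number of facets. If $X$ is irreducible, the result follows from Theorems \ref{thm:high} and \ref{thm:three}. Otherwise we apply a fan contraction or Lemma \ref{lem:cut}. Undoing a handle addition lowers $g$ by $2^d$. A fan contraction and the splitting of a connected sum both give complexes with fewer facets. They do not raise $g$, by \eqref{eq:sum} and Lemma \ref{lem:upper}. The formula for $g(X)$ follows from \eqref{eq:sum}, and the last statement follows from Remark \ref{rem:sharp}. \hfill$\Box$

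\medskip
\noindent\emph{Proof of Theorem} \ref{thm:finite}.
Apply the above reduction to a cubical decomposition $X$ of a PL manifold with $g(X)\leq k$. Initially, the links of all cells are spheres. This remains true, up to homeomorphism, after each cut. Indeed, by induction on the dimension of the link, the boundary of a missing facet in it is locally flat, and so it bounds two balls by the generalized Schoenflies theorem \cite{Brown}. Thus all pieces are topological manifolds, and all cuts are along locally flat spheres.

Fan expansions preserve the homeomorphism type. Hence, by Theorem \ref{thm:main}, $X$ is homeomorphic to a connected sum of a sphere, at most $k$ manifolds from a finite list, and at most $k/2^d$ bundles over $S^1$ with fibre $S^{d-2}$. This leaves finitely many homeomorphism types. If $d\leq5$, the links have dimension at most $3$, and the same argument holds in the PL category. If $d\geq6$, a closed topological $(d-1)$-manifold carries only finitely many PL structures up to isotopy \cite{KS}. \hfill$\Box$

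\begin{corollary}\label{cor:f}
Fix $d\geq4$ and $k\geq0$, and let $s$ be the change in the $f$-vector caused by stacking a $d$-cube on a facet. The $f$-vectors of all $X\in\C_d$ with $g(X)\leq k$ lie on finitely many rays parallel to $s$. In particular, the numbers $g_i^c$, $i\geq2$, take only finitely many values on cubical $d$-polytopes with $g_2^c\leq k$.
\end{corollary}

\begin{proof}
A connected sum with $\partial I^d$ adds $s$ to the $f$-vector. So does a fan expansion, since $B_{k+1}$ has two vertices, three edges and one square more than $B_k$, and $P_{k+1}$ has two vertices and two edges more than $P_k$. By Theorem \ref{thm:main}, there are only finitely many possibilities for the other contributions. Finally, the numbers $g_i^c$ with $i\geq2$ are affine functions of the $f$-vector that vanish on stacks of cubes.
\end{proof}

\end{document}
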